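\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\Gin}{{\Gamma_{\rm in}}}
\newcommand{\Gout}{{\Gamma_{\rm out}}}
\newcommand{\EE}{\mathscr E}
\newcommand{\DD}{\mathscr D}
\newcommand{\NN}{\mathscr N}
\newcommand{\QQ}{\mathscr Q}
\title{Global strong solutions and large-time behavior
for the two-dimensional compressible Navier--Stokes equations
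with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two-dimensional barotropic Navier--Stokes equations with constant
shear viscosity and bulk viscosity $\rho^\beta$ are considered in a
bounded domain that the fluid may enter and leave. The normal velocity,
a slip condition of Navier type, and the inflow density are prescribed.
Each boundary component is an inlet, an outlet, or a wall, and the
friction at an inlet exceeds half the incoming mass flux. For all
$\beta>1$ and all pressure exponents $\gamma>1$, a unique global strong
solution is shown to exist for positive initial density, with no
restriction on the size of the initial data or on the net boundary flux.
In a straight channel, the uniform stream is proved to attract all such
solutions exponentially, whether it is subsonic or supersonic.
The density is bounded by means of a logarithmic potential that follows
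a fluid particle and is truncated at a length fixed by the current flux
energy.
\end{abstract}

\section{Introduction and main results}

This paper carries the large-data theory of Vaigant and Kazhikhov from
closed vessels to open systems. Let $\Omega$ be a bounded connected smooth
domain in $\R^2$ or in the flat cylinder $\R\times\mathbb T$, where
$\mathbb T=\R/\mathbb Z$. We study
\begin{equation}\label{model}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
 \rho\dot u+\nabla P=\mu\Delta u+\nabla\bigl((\mu+\lambda(\rho))\diver u\bigr),
\end{cases}
\qquad P=\rho^\gamma,\quad \lambda=\rho^\beta,
\end{equation}
for the density $\rho$ and velocity $u$, with constants $\mu>0$ and
$\beta,\gamma>1$. Our notation is
\[
 D_t=\partial_t+u\cdot\nabla,\quad \dot u=D_tu,\quad
 d=\diver u,\quad \omega=\curl u=\partial_1u_2-\partial_2u_1,
\]
and $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$.
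Let $n$ be the outer unit normal and $\tau=n^\perp$. The boundary and
initial conditions are
\begin{equation}\label{bc}
\begin{gathered}
 u\cdot n=b,\quad \omega+\alpha\,u\cdot\tau=g\quad\hbox{on }\bd,
 \qquad \rho=\rho_B\quad\hbox{on }\Gin=\{b<0\},\\
 (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{gathered}
\end{equation}
Unmarked integrals are over $\Omega$, and $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$.

When no fluid crosses the boundary, \eqref{model} is one of the few
multidimensional compressible models known to be globally well posed for
large data. Vaigant and Kazhikhov~\cite{VK} proved this for $\beta>3$.
The range $\beta>4/3$ was reached by Huang and Li~\cite{HL} on the torus
and by Fan, Li, and Li~\cite{FLL} in simply connected domains with slip.
Fan, Jiang, Li, and L\"u obtained every $\beta>1$, both without
boundary~\cite{FJLL1} and in bounded domains with $u\cdot n=0$
\cite{FJLL2}. The endpoint $\beta=1$ has since been treated on the
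torus~\cite{FHL} and in the plane~\cite{LLY}.

Much less is known when $b\not\equiv0$. For constant viscosities, Valli
and Zaj\k{a}czkowski~\cite{VZ} constructed global strong solutions for
small data. Novo~\cite{Novo}, Girinon~\cite{Girinon}, and Chang, Jin, and
Novotn\'y~\cite{CJN} constructed large weak solutions, for which
regularity and uniqueness are not asserted. For large strong solutions
there are local existence theorems and continuation criteria
\cite{Meliani,AM,CKS}. Slip conditions with a prescribed inflow density
were used by Piasecki~\cite{Piasecki} and by Mucha and
Piasecki~\cite{MP} to find steady flows near a given stream.
We know of no earlier global regularity theorem for a barotropic
Navier--Stokes flow with inflow or outflow in more than one dimension
that is free of both smallness and symmetry assumptions.

\subsection{Boundary data}

The functions $b,g,\alpha,\rho_B$ are smooth and independent of time.
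We assume that
\begin{equation}\label{components}
 \hbox{on each component of $\bd$, either $b<0$, or $b>0$, or $b\equiv0$,}
\end{equation}
and we write $\Gout=\{b>0\}$. The value of $\int_\bd b$ is arbitrary.
We also assume
\begin{equation}\label{friction}
 \alpha>0\quad\hbox{on }\bd,\qquad
 \rho_B>0,\quad 2\mu\alpha>\rho_B|b|\quad\hbox{on }\Gin.
\end{equation}

Define the curvature by $\partial_\tau n=\kappa\tau$. Since
\[
 (\nabla u+\nabla u^{\mathsf T})n\cdot\tau
 =\omega+2\partial_\tau b-2\kappa\,u\cdot\tau,
\]
the second condition in \eqref{bc} is an inhomogeneous Navier law with
friction $\mu(\alpha+2\kappa)$. Prescribing the total flux of tangential
momentum through a flat inlet amounts to $\mu\alpha=\rho_B|b|$.
For that choice, the last inequality in \eqref{friction} holds for every
inflow speed and density.

\subsection{The inflow--outflow problem}

\begin{theorem}[Global strong solutions]\label{main}
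Let $\beta,\gamma>1$ and $2<q<12/5$. Assume
\eqref{components}--\eqref{friction}, and let
\begin{equation}\label{data}
\begin{gathered}
 \rho_0\in W^{1,q},\qquad \min_{\overline\Omega}\rho_0>0,\qquad
 \rho_0=\rho_B\ \hbox{on }\Gin,\\
 u_0\in W^{2-2/q,q},\qquad u_0\cdot n=b\ \hbox{on }\bd.
\end{gathered}
\end{equation}
Then \eqref{model}--\eqref{bc} has a unique global solution such that,
for each $T<\infty$,
\begin{equation}\label{class}
\begin{gathered}
 \rho\in C([0,T];W^{1,q}),\qquad \min_{\overline\Omega\times[0,T]}\rho>0,\\
 u\in\mathbb W_T:=L^q(0,T;W^{2,q})\cap W^{1,q}(0,T;L^q).
\end{gathered}
\end{equation}
It satisfies
\begin{equation}\label{main-bound}
 \sup_{t\le T}\bigl(\|\rho\|_\infty+\|u\|_{H^1}\bigr)
 +\int_0^T\!\!\int\rho|\dot u|^2\le C_T,
\end{equation}
where $C_T$ involves the initial data only through $\|\rho_0\|_\infty$
and $\|u_0\|_{H^1}$.
\end{theorem}

We call a solution in the class \eqref{class} a strong solution.

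\begin{remark}[Comparison with closed systems]
The closest result is that of~\cite{FJLL2}, where $b\equiv0$ and vacuum
and more general viscosity laws are allowed. Its density bound uses an
estimate of Hoff's type~\cite{Hoff95} for $\|\nabla\dot u\|_2$, obtained
after correcting $\dot u$ to a tangent field. At an outlet,
$\dot u\cdot n$ contains the term $b\,d$. The regularity of this trace is
limited by that of the outgoing density, which is not yet controlled.
Both the density bound and the gradient estimate therefore need
different arguments.
\end{remark}

\subsection{The channel problem}

Let $L,\rho_*,u_*>0$, and take
\begin{equation}\label{channel}
 \Omega=(0,L)\times\mathbb T,\qquad b=u_*\,e_1\cdot n,\qquad g=0,\qquad
 \rho_B=\rho_*.
\end{equation}
The uniform stream $(\rho_*,u_*e_1)$ is then a steady solution.

\begin{theorem}[Relaxation to the uniform stream]\label{relax}
Under the hypotheses of Theorem~\ref{main} and \eqref{channel}, there are
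$C,c>0$, depending on the data, such that
\begin{equation}\label{decay}
 \|\rho(t)-\rho_*\|_{W^{1,q}}+\|u(t)-u_*e_1\|_{H^1}\le Ce^{-ct},
 \qquad t\ge0.
\end{equation}
\end{theorem}

\begin{remark}[Ducts]
The perturbation and the Mach number are unrestricted in
Theorem~\ref{relax}, and so is the Reynolds number if
$\mu\alpha=\rho_*u_*$ at the inlet. By reflection in $x_2$, both theorems
also cover a rectangular duct with impermeable free-slip side walls,
provided the reflected data satisfy the hypotheses.
\end{remark}

\begin{remark}[Further questions]
We do not treat initial vacuum, the exponent $\beta=1$, a Dirichlet
condition for $u\cdot\tau$, or an inlet and an outlet lying on the same
smooth boundary curve. We do not know whether the last inequality in
\eqref{friction} is necessary.
\end{remark}

\subsection{Outline of the proof}

As in~\cite{VK}, the density is governed along trajectories by the
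effective viscous flux $G$. Let $R$ be a provisional density maximum.
A logarithmic estimate for the flux energy $\EE$, of the kind developed in
\cite{Desjardins,Perepelitsa,HL}, controls the weighted dissipation
$\int\EE^{-1}\|\sqrt\rho\dot u\|_2^2\dt$ by $R^{1+\delta}$. To prove it
with inflow and outflow, we first bound $\int\rho^{\beta+1}$, which lets
us absorb the trace of $G$. The idea of converting this weighted
dissipation into a bound for the time integral of $G$, and of comparing
that bound with the pressure during a level crossing, is due to
\cite{FJLL1,FJLL2}.

The conversion is made here in another way. We test the momentum equation
with the gradient of a logarithmic kernel centered at a particle.
Near the boundary an image charge is added, as in~\cite{Hoff05,FLL}.
A potential screened at a fixed length is used by Han and Peng~\cite{HP}
for density moments in the plane. Our kernel is cut off at the
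time-dependent length $R^{-N}\EE^{-1/2}$. The average of $G$ at that length
costs only a factor $R^\delta$. The remainder is a time derivative plus
controlled errors. The errors caused by $b$ grow near the boundary, but a
particle cannot stay long near an inlet or an outlet.

To continue the solution we need $\dot u\in L^2_tL^q_x$. We prove this by
approximating $\dot u$ with solutions of a linear problem that has zero
normal trace, and then interpolating.

Section~\ref{apriori} contains the density bound. Section~\ref{strong}
proves the two theorems.

\section{A priori estimates}\label{apriori}

\subsection{Energy and elliptic estimates}

Let $(\rho,u)$ be a strong solution on $[0,S]$. Constants may always
depend on $\Omega,\mu,\beta,\gamma,q$, the boundary data,
$\|\rho_0\|_\infty$, and $\|u_0\|_{H^1}$. Put
\[
 h=2\mu+\lambda(\rho),\qquad G=hd-P,\qquad
 \theta(\rho)=2\mu\log\rho+\rho^\beta/\beta.
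\]
The equations give
\begin{equation}\label{flux}
 \rho\dot u=\nabla G+\mu\nabla^\perp\omega,\qquad D_t\theta+P=-G.
\end{equation}
Extend $\tau,\alpha,g$ smoothly to $\overline\Omega$, and fix a smooth
field $U$ with $U=bn$ on $\bd$. Set
\[
 w=u-U,\qquad \omega_b=g-\alpha\,w\cdot\tau,\qquad
 \iota=\|\nabla U\|_\infty+\|g\|_{C^1}.
\]
Thus $w\cdot n=0$ and $\omega=\omega_b$ on $\bd$. In the channel
\eqref{channel} we take $U=u_*e_1$, so that $\iota=0$.

We use Green's formula
$\int v\cdot\nabla^\perp\phi=-\int\phi\curl v+\int_\bd\phi\,v\cdot\tau$.
We also use the standard div--curl estimate: for $v\cdot n=0$,
$1<p<\infty$, and $k=0,1$,
\begin{equation}\label{divcurl}
 \|v\|_{W^{k+1,p}}\le C\bigl(\|\diver v\|_{W^{k,p}}
 +\|\curl v\|_{W^{k,p}}+\|v\|_{L^1(\bd)}\bigr).
\end{equation}
The last norm may be replaced by $\|v\|_1$.

\begin{lemma}[Elliptic and Jacobian estimates]\label{elliptic-lemma}
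Let $1<p<\infty$. If $Z,W,k\in W^{1,p}$ and $W=k$ on $\bd$, then
\begin{equation}\label{hodge}
 \|\nabla Z\|_p+\|\nabla W\|_p
 \le C\bigl(\|\nabla Z+\mu\nabla^\perp W\|_p+\|\nabla k\|_p\bigr).
\end{equation}
In particular,
\begin{equation}\label{elliptic}
 \|\nabla G\|_p+\|\nabla\omega\|_p
 \le C\bigl(\|\rho\dot u\|_p+\|w\|_{W^{1,p}}+\iota\bigr).
\end{equation}
Moreover, $V=d\,u-u\cdot\nabla u$ satisfies
\begin{equation}\label{jacobian}
 \Bigl|\int V\cdot\nabla\phi\Bigr|
 \le C\|\phi\|_{H^1}\bigl(\iota+\|w\|_{H^1}+\|w\|_{H^1}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The field $\nabla^\perp(W-k)$ annihilates gradients. Hence $Z$ solves a
weak Neumann problem with data
$\nabla Z+\mu\nabla^\perp W-\mu\nabla^\perp k$, and \eqref{hodge} follows
from the $L^p$ estimate for that problem.

Write $V(v,v')=v\diver v'-v\cdot\nabla v'$ and
$\{f,f'\}=\nabla^\perp f\cdot\nabla f'$. Then
\[
 V(v,v')\cdot\nabla\phi=v_1\{\phi,v_2'\}-v_2\{\phi,v_1'\}.
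\]
By~\cite{CLMS} and the embedding of $\dot H^1(\R^2)$ in BMO,
\[
 \Bigl|\int_{\R^2}f\{\phi,f'\}\Bigr|
 \le C\|\nabla f\|_{L^2}\|\nabla\phi\|_{L^2}\|\nabla f'\|_{L^2}.
\]
Suppose that one of $v,v'$ lies in $H_0^1$. Extend it by zero, extend the
other functions boundedly in $H^1$, and localize. This gives
$|\int V(v,v')\cdot\nabla\phi|\le C\|v\|_{H^1}\|v'\|_{H^1}\|\phi\|_{H^1}$.
Now $w=w^0+s\tau$ with $s=w\cdot\tau\in H^1$ and $w^0\in H^1_0$.
The only quadratic term not yet covered is
$V(s\tau,s\tau)=s^2V(\tau,\tau)$, which is bounded in $L^2$ by
$C\|w\|_{H^1}^2$. The terms containing $U$ are estimated directly.
\end{proof}

Define
\[
 D=\|w\|_{H^1}^2+\int hd^2,\qquad \DD=1+D+\int_\Gout P.
\]

\begin{lemma}[Energy]\label{energy-lemma}
If $S\le T$, then
\begin{equation}\label{energy}
 \sup_{t\le S}\int(\rho|w|^2+P+\lambda)+\int_0^S\DD\dt\le C_T.
\end{equation}
\end{lemma}

\begin{proof}
Test the momentum equation with $w$. With
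$e=\frac12\rho|w|^2+P/(\gamma-1)$,
\begin{equation}\label{energy-id}
\begin{aligned}
 &\ddt\int e+\int_\bd be+\int(hd^2+\mu\omega^2)+\mu\int_\bd\alpha|w|^2\\
 &\qquad=\int\bigl(G\diver U+\mu\omega\curl U-\rho(u\cdot\nabla U)\cdot w\bigr)
 +\mu\int_\bd g\,w\cdot\tau.
\end{aligned}
\end{equation}
Add the identity
$\ddt\int\lambda+\int_\bd b\lambda=-(\beta-1)\int\lambda d$.
By \eqref{friction}, the incoming kinetic energy is absorbed by a fraction
less than one of the friction term. The other inflow terms are bounded.
By \eqref{divcurl}, the remaining dissipation is at least $c\DD-C$.
Since $\int h|d|\le D^{1/2}(\int h)^{1/2}$, the right sides are bounded by
$\eps\DD+C_\eps(1+\int(e+\lambda))$. Gronwall's inequality applies.
\end{proof}

\subsection{A density moment}

The next lemma uses the pressure test of~\cite{Lions}, applied only to the
high densities.

\begin{lemma}[Moment of order $\beta+1$]\label{moment-lemma}
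If $\int(\rho|w|^2+P)\le M_0$ on $[0,S]$, then, with $C=C(M_0)$,
\begin{equation}\label{moment}
 \sup_{t\le S}\int\rho^{\beta+1}\le C\exp\Bigl(C\int_0^S(D+\iota)\dt\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $K\ge1$ with $K\ge\max\rho_B$ and $K^\gamma\ge2M_0/|\Omega|$. Put
$m=\beta+1>2$ and
\[
 f=(\rho-K)_+,\qquad B=\rho\int_K^\rho\frac{h(s)(s-K)_+}{s^2}\,\mathrm ds,
 \qquad Y=1+\int B.
\]
Then $B\ge f^2/2$ and $Y\asymp1+\|\rho\|_m^m$. Both $f$ and $B$ vanish on
$\Gin$, and
\[
 B_t+\diver(Bu)+hfd=0,\qquad f_t+\diver(fu)+K\boldsymbol1_{\{\rho>K\}}d=0.
\]
Let $\bar f$ be the mean of $f$. Let $\xi$ be the gradient field with
$\diver\xi=f-\bar f$ and $\xi\cdot n=0$. Testing \eqref{flux} with $\xi$
gives
\begin{equation}\label{moment-id}
\begin{aligned}
 &\ddt\Bigl(Y-\int\rho w\cdot\xi\Bigr)+\int_\Gout bB+\int Pf-\bar f\int P\\
 &\quad=-\int\rho w\cdot(\xi_t+u\cdot\nabla\xi)+\int_\bd b\rho\,w\cdot\xi\\
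 &\qquad+\int\rho(u\cdot\nabla U)\cdot\xi-\mu\int_\bd\omega\,\xi\cdot\tau
 -\bar f\int hd.
\end{aligned}
\end{equation}
Set $\mathsf F=\|f\|_2+\|f\|_{L^2(\Gout)}$. The choice of $K$ gives
$\bar f\int P\le\frac12\int Pf$, and $Pf\ge f^2$. Hence the last three
terms on the left add up to at least $c\mathsf F^2$.

For $\chi\in H^1$ of mean zero,
\[
 \int\xi_t\cdot\nabla\chi
 =-\int fu\cdot\nabla\chi+\int_\Gout bf\chi+K\int_{\{\rho>K\}}d\chi.
\]
Also $\|\xi\|_{H^1}\le C\|f\|_2$ and $\|\xi\|_{W^{1,m}}\le CY^{1/m}$.
Since $H^1\subset L^{2m/(m-2)}$, it follows that
\[
 \|\rho w\|_2\le CY^{1/m}D^{1/2},\qquad
 \|\xi_t+u\cdot\nabla\xi\|_2\le C(\mathsf F+Y^{1/m}D^{1/2}).
\]
The $L^4$ trace theorem bounds the second term on the right of
\eqref{moment-id} by
\[
 C(1+\mathsf F)D^{1/2}\|f\|_2\le C\mathsf FY^{1/m}D^{1/2}.
\]
The last three terms are at most $C\mathsf FY^{1/2}(\iota+D^{1/2})$.
Thus the whole right side is at most
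$\frac c2\mathsf F^2+C(D+\iota)Y$. Finally,
\[
 \Bigl|\int\rho w\cdot\xi\Bigr|\le C\|\xi\|_\infty\le CY^{1/m}\le Y/2+C_1.
\]
Apply Gronwall's inequality to $Y-\int\rho w\cdot\xi+C_1$.
\end{proof}

\subsection{Flux estimates}

For the rest of this section, $I$ denotes any subinterval of $[0,S]$ of
length at most one, and we assume
\begin{equation}\label{M}
 \sup_{t\le S}\int(\rho^\gamma+\rho^{\beta+1})+\sup_I\int_I\DD\dt\le M.
\end{equation}
Constants may depend on $M$. They do not depend on $S$, on $\min\rho$, or
on
\[
 R=\max\{2,\ \max_{\overline\Omega\times[0,S]}\rho\}.
\]
Let $\nu=\min\{\beta,\gamma\}$, and fix $\delta\in(0,1)$ with
$1+2\delta<\nu$. Define
\[
\begin{gathered}
 \EE=R^{\gamma-\nu}+\int\Bigl(\frac{G^2}h+\mu\omega^2\Bigr)
       +\mu\int_\bd\frac{\omega_b^2}\alpha,\\
 A^2=\int\rho|\dot u|^2,\qquad \NN=R^{1/2}A+\EE^{1/2}.
\end{gathered}
\]
Since $P/h\le CR^{\gamma-\nu}$, we have $\int P^2/h\le CR^{\gamma-\nu}$.
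Together with \eqref{divcurl}, \eqref{elliptic}, and $\int h\le C$, this
gives
\begin{equation}\label{compare}
\begin{gathered}
 1+D\le C\EE,\qquad \EE\le C(R^{\gamma-\nu}+\DD),\qquad
 \|G\|_1\le C\EE^{1/2},\\
 \|G\|_2\le CR^{\beta/2}\EE^{1/2},\qquad
 \|G\|_{H^1}+\|\omega\|_{H^1}\le C\NN.
\end{gathered}
\end{equation}

\begin{lemma}[Logarithmic estimate]\label{log-lemma}
For every $I$,
\begin{equation}\label{log}
\begin{gathered}
 \sup_I\log\EE+\int_I\frac{A^2+|\EE'|}\EE\dt\le CR^{1+\delta},\\
 \int_I(\EE+\NN)\dt\le CR^{1+\delta}(1+R^{\gamma-\nu}|I|).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Regard $F=G^2/(2h)$ as a function of $(d,\rho)$, so that $F_d=G$.
Since $u_t\cdot n=0$,
\[
 \ddt\int F=-\int u_t\cdot\nabla G-\int F_\rho(u\cdot\nabla\rho+\rho d).
\]
Since $\partial_t\omega_b=-\alpha u_t\cdot\tau$ on $\bd$,
\[
 \frac12\ddt\Bigl(\int\omega^2+\int_\bd\frac{\omega_b^2}\alpha\Bigr)
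 =-\int u_t\cdot\nabla^\perp\omega.
\]
Both identities are justified by mollifying $u$ in time, which preserves
its boundary conditions. In the first, insert
$F_\rho\,u\cdot\nabla\rho=u\cdot\nabla F-G\,u\cdot\nabla d$.
In the second, insert $u_t=\dot u-\omega u^\perp-\nabla|u|^2/2$.
Integration by parts and \eqref{flux} yield
\begin{equation}\label{flux-id}
\begin{aligned}
 \frac12\EE'+A^2={}&-\int V\cdot\nabla G
 +\int\Bigl(F-Gd-\rho F_\rho-\frac\mu2\omega^2\Bigr)d\\
 &+\int_\bd b(Gd-F)+\frac\mu2\int_\bd\bigl(b\omega^2+\omega\,\partial_\tau|u|^2\bigr).
\end{aligned}
\end{equation}
Because $\rho\lambda'\le\beta h$,
\[
 |F|+|Gd|+|\rho F_\rho|\le C(G^2+|G|P)/h.
\]

\paragraph{Interior terms.}
By \eqref{jacobian}, the first integral is at most
$C\NN\DD^{1/2}\EE^{1/2}$. So is $\int\omega^2|d|$, by Ladyzhenskaya's
inequality. Let $s=\delta/(\beta+\gamma)$. H\"older's and
Gagliardo--Nirenberg's inequalities give
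\[
\begin{aligned}
 \|G^2/h\|_2&\le C\EE^{(1-s)/2}\|G\|_{2(1+s)/s}^{1+s}
 \le C\EE^{(1-s)/2}\|G\|_2^s\,\NN\le CR^{\beta s/2}\EE^{1/2}\NN,\\
 \|GPh^{-3/2}\|_2&\le CR^{(\gamma-\nu)/2}\|G\|_{2/s}\|P^{1/2}\|_{2/(1-s)}
 \le CR^{\gamma s/2}\EE^{1/2}\NN.
\end{aligned}
\]
Pair these with $\|d\|_2$ and $\|h^{1/2}d\|_2$, respectively. All interior
terms are then bounded by
\[
 CR^{\delta/2}\DD^{1/2}\EE^{1/2}\NN\le\eps A^2+C_\eps R^{1+\delta}\DD\EE.
\]

\paragraph{Boundary terms.}
On $\bd$ we have $\omega=g-\alpha u_\tau$ and $|u|^2=b^2+u_\tau^2$, where
$u_\tau=u\cdot\tau$. After an integration by parts along $\bd$, the last
integral in \eqref{flux-id} is that of a cubic polynomial in $u_\tau$ with
smooth coefficients. It is at most $C(1+D^{3/2})\le C\DD\EE$. Next,
\[
 \int_\bd|b|\,|Gd-F|\le C\|G\|_{L^2(\bd)}^2+CR^{\gamma-\nu}\DD.
\]
Let $p=2m/(m+1)$ with $m=\beta+1$. By \eqref{M},
$\|\rho\dot u\|_p\le\|\rho\|_m^{1/2}A\le CA$. Hence
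$\|G\|_{W^{1,p}}\le C(A+\EE^{1/2})$, with no factor of $R$. Since
$p/(2-p)=m>2$, the trace map $W^{1,p}\to L^2(\bd)$ is compact. Ehrling's
lemma and $\|G\|_1\le C\EE^{1/2}$ give
\[
 \|G\|_{L^2(\bd)}^2\le\eps A^2+C_\eps\EE.
\]

\paragraph{Integration.}
We have proved $\EE'+A^2\le CR^{1+\delta}\DD\EE$. By \eqref{M} and
\eqref{compare}, there is a time $t_0\le\inf I$, within distance one of
$I$, at which $\EE\le CR^{\gamma-\nu}$. If $\inf I<1$, take $t_0=0$.
Divide by $\EE$ and integrate from $t_0$. This bounds $\log\EE$, the
integral of $A^2/\EE$, and the positive variation of $\log\EE$.
The negative variation is then bounded because $\log\EE\ge0$. Finally,
$\int_I\EE\dt\le C(1+R^{\gamma-\nu}|I|)$ and
\[
 \int_IR^{1/2}A\dt\le R^{1/2}\Bigl(\int_I\frac{A^2}\EE\dt\Bigr)^{1/2}
 \Bigl(\int_I\EE\dt\Bigr)^{1/2},
\]
which gives the second line of \eqref{log}.
\end{proof}

\subsection{Uniform density bound}

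A strong solution has $\nabla u\in L^1(0,S;L^\infty)$, so its trajectories
$x'=u(x,t)$ are well defined. Followed backward from a point of $\Omega$,
a trajectory remains in $\Omega$ until it reaches $t=0$ or $\Gin$.

\begin{lemma}[Flux along a trajectory]\label{path-lemma}
If $x(t)$ is a trajectory lying in $\Omega$ for $t\in I$, then
\begin{equation}\label{path}
 \Bigl|\int_IG(x(t),t)\dt\Bigr|\le CR^{1+2\delta}(1+R^{\gamma-\nu}|I|).
\end{equation}
\end{lemma}

\begin{proof}
We may take $I$ compact. Let $\sigma$ be the distance from $x=x(t)$ to
$\bd$. Choose $\ell_0\in(0,1/10)$ so that the two-sided tubular
neighborhood of $\bd$ of width $4\ell_0$ is embedded. When
$\sigma<2\ell_0$, let $\hat x$ be the nearest boundary point and let
$x^*=2\hat x-x$. For $y\in\overline\Omega$,
\begin{equation}\label{image}
 \sigma\le|y-x^*|,\qquad |y-x|\le3|y-x^*|.
\end{equation}

\paragraph{The kernel.}
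Let $\Phi$ be radial, smooth away from zero, supported in the unit disk,
and equal to $-\frac1{2\pi}\log|z|$ near zero. Then
$-\Delta\Phi=\delta_0-\eta$ with $\eta\in C_c^\infty$. Put
$N=2(\beta+\gamma+2)$ and
\[
\begin{gathered}
 \ell(t)=\ell_0R^{-N}\EE(t)^{-1/2},\qquad
 \xi(y,t)=\nabla_y\Bigl[\Phi\Bigl(\frac{y-x}\ell\Bigr)
                  +\Phi\Bigl(\frac{y-x^*}\ell\Bigr)\Bigr],\\
 \tilde\eta(y,t)=\ell^{-2}\Bigl[\eta\Bigl(\frac{y-x}\ell\Bigr)
                  +\eta\Bigl(\frac{y-x^*}\ell\Bigr)\Bigr].
\end{gathered}
\]
The terms with $x^*$ vanish on $\overline\Omega$ when $\sigma\ge\ell$, and
we omit them when $\sigma\ge\ell_0$. In $\overline\Omega$, both $\xi$ and
$\tilde\eta$ are supported in $|y-x|\le3\ell$.
With $H=1+\|u\|_{C^{1/2}(\overline\Omega)}$, we claim that
\begin{equation}\label{kernel}
\begin{gathered}
 |\xi|\le\frac C{|y-x|},\qquad |\xi\cdot n|\le C\quad\hbox{on }\bd,\\
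 |\xi_t+u\cdot\nabla\xi|
 \le C\Bigl(\frac H{|y-x|^{3/2}}+\frac{|\ell'|}{\ell^2}
        +\frac{|b(\hat x)|}{|y-x^*|^2}\Bigr).
\end{gathered}
\end{equation}

The first bound follows from \eqref{image}. For the second we may assume
$\sigma<\ell$. Choose coordinates with $x=(0,\sigma)$ and
$x^*=(0,-\sigma)$. Boundary points are then $y=(s,O(s^2))$, and
$n\cdot e_1=O(s)$. By symmetry, $\xi(s,0)$ is parallel to $e_1$, and its
size is $O(1/|s|)$. Since $|\nabla\xi|\le Cs^{-2}$ on the vertical line
through $y$, we have $|\xi(y)-\xi(s,0)|\le C$. The second bound follows.

For the third bound, the derivative in $\ell$ contributes
$C|\ell'|\ell^{-2}$, because the gradient of the kernel does not depend on
$\ell$ near its pole. The remaining terms are Hessians of the two kernels,
applied to $u(y)-u(x)$ and $u(y)-(x^*)'$. With $n=n(\hat x)$,
\begin{equation}\label{normal}
 (x^*)'=u(x)-2(u(x)\cdot n)n+O(H\sigma),\qquad
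 u(x)\cdot n=b(\hat x)+O(H\sigma^{1/2}).
\end{equation}
Thus $|u(y)-(x^*)'|\le CH|y-x^*|^{1/2}+2|b(\hat x)|$, and \eqref{kernel}
is proved.

Testing \eqref{flux} with $\xi$ and using the continuity equation, we obtain
\begin{equation}\label{representation}
\begin{aligned}
 G(x(t),t)={}&\int G\tilde\eta+\ddt\int\rho u\cdot\xi
 -\int\rho u\cdot(\xi_t+u\cdot\nabla\xi)\\
 &+\int_\bd\bigl(b\rho\,u\cdot\xi-G\,\xi\cdot n-\mu\omega\,\xi\cdot\tau\bigr).
\end{aligned}
\end{equation}
To justify this, mollify $\Phi$ near its pole. The bounds \eqref{kernel}
persist and are integrable, and $G,\omega\in W^{1,q}$ for almost every $t$.

\paragraph{The average.}
Fix $r\ge2$ with $(\beta+2N)/r\le\delta$. By \eqref{compare},
\begin{equation}\label{average}
 \Bigl|\int G\tilde\eta\Bigr|\le C\ell^{-2/r}\|G\|_2^{2/r}\NN^{1-2/r}
 \le C(R^{N+\beta/2}\EE)^{2/r}\NN^{1-2/r}\le CR^\delta(\EE+\NN).
\end{equation}

\paragraph{The remainders.}
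From $d=(G+P)/h$, \eqref{divcurl}, and \eqref{compare},
\begin{equation}\label{H}
 H\le C(1+\|u\|_{W^{1,4}})\le CR^{\beta+\gamma}\EE^{1/4}\NN^{1/2}.
\end{equation}
Let $p=8+\log(1/\ell)$. By \eqref{log}, $p\le CR^2$. The Sobolev inequality
$\|u\|_p\le C\sqrt p\,\|u\|_{H^1}$ and $\ell^{-2/p}\le C$ give
\[
 \int_{\Omega\cap B_{3\ell}(x)}\frac{\rho|u|}{|y-x|^s}\,\mathrm dy
 \le CR^2\EE^{1/2}\ell^{2-s},\qquad 0\le s\le\frac32.
\]
With $s=1$, this yields $|\int\rho u\cdot\xi|\le C$. With $s=3/2$ and $s=0$,
the first two terms in the last line of \eqref{kernel} contribute to
\eqref{representation} at most
\[
 CR^{2-N/2}H\EE^{1/4}+CR^{2-N}\frac{|\EE'|}\EE
 \le C\Bigl(\EE+\NN+\frac{|\EE'|}\EE\Bigr).
\]
Next, $|\int_\bd G\,\xi\cdot n|\le C\NN$. The function $\xi\cdot\tau$ is a
tangential derivative, and $\omega=\omega_b$ on $\bd$. We may therefore
subtract $\omega_b(\hat x)$, which gives
\[
 \Bigl|\int_\bd\omega\,\xi\cdot\tau\Bigr|\le CH\ell^{1/2}\le C(\EE+\NN).
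\]
By \eqref{log}, these terms and \eqref{average} have time integrals bounded
by the right side of \eqref{path}.

\paragraph{The terms containing $b$.}
Let $I'\subset I$ be the set of times at which $x$ is within $\ell_0$ of
$\Gin\cup\Gout$. The two remaining terms vanish outside $I'$. On $I'$,
H\"older's inequality, \eqref{image}, and the Sobolev and trace embeddings
give, for every fixed $\eps>0$,
\begin{equation}\label{bterms}
 \int\frac{\rho|u|}{|y-x^*|^2}\,\mathrm dy+\int_\bd\rho|u||\xi|
 \le C_\eps R\,\DD^{1/2}\sigma^{-\eps}.
\end{equation}
Consider one component of $\Gin\cup\Gout$, and let $\sigma_\Gamma$ be the
distance from $x$ to it. Put $\psi=\min\{\sigma_\Gamma,\ell_0\}^{1/2}$.
When $\sigma_\Gamma<\ell_0$, \eqref{normal} gives
\[
 2\psi'=-b(\hat x)\sigma^{-1/2}+O(H).
\]
At almost all other times $\psi'=0$. On this component $b$ has a fixed sign
and is bounded away from zero. Integrating, and using \eqref{H} and
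\eqref{log}, we find
\[
 \int_{I'}\sigma^{-1/2}\dt\le C+C\int_IH\dt\le CR^{\beta+2\gamma}.
\]
Choose $\eps=\delta/[2(\beta+2\gamma)]$. The integral of \eqref{bterms}
over $I'$ is at most
\[
 CR\Bigl(\int_I\DD\dt\Bigr)^{1/2}\Bigl(\int_{I'}\sigma^{-1/2}\dt\Bigr)^{2\eps}
 \le CR^{1+\delta}.
\]
This completes the proof of \eqref{path}.
\end{proof}

\begin{proposition}[Uniform estimates]\label{uniform}
Under \eqref{M},
\begin{equation}\label{uniform-bound}
 \sup_{t\le S}\bigl(\|\rho\|_\infty+\|u\|_{H^1}\bigr)+\sup_I\int_IA^2\dt\le C.
\end{equation}
Along every trajectory in $\Omega$, for $s<t$,
\begin{equation}\label{lower}
 \theta(\rho(x(t),t))\ge\theta(\rho(x(s),s))-C(1+t-s).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $R>4\max\{1,\|\rho_0\|_\infty,\|\rho_B\|_\infty\}$.
Choose a point of $\Omega\times(0,S]$ at which $\rho\ge3R/4$, and call its
time $t$. Follow the trajectory backward to the last time $s<t$ at which
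$\rho=R/2$. Such a time exists because $\rho<R/4$ at $t=0$ and on $\Gin$.
Integrate the second equation of \eqref{flux} over $[s,t]$. Cover $[s,t]$
by at most $1+t-s$ intervals $I$, and apply \eqref{path} on each. Then
\[
 cR^\beta+2^{-\gamma}R^\gamma(t-s)
 \le CR^{1+2\delta-\nu}\bigl(R^\beta+R^\gamma(t-s)\bigr).
\]
Since $1+2\delta<\nu$, this forces $R\le C$. Now \eqref{log} gives the rest
of \eqref{uniform-bound}, and \eqref{flux} and \eqref{path} give
\eqref{lower}.
\end{proof}

\section{Strong solutions and relaxation}\label{strong}

\subsection{Strong estimates}

\begin{lemma}[Higher integrability of the acceleration]\label{gain}
Suppose that a strong solution satisfies \eqref{uniform-bound} and
$\rho\ge\underline\rho>0$ on $[0,S]$. Let $t_0$ be a time at which
\eqref{bc} holds and $\|G\|_{H^1}+\|\omega\|_{H^1}\le C_0$. Let
$t_0<t_1\le\min\{S,t_0+2\}$. Then, for $2<p<12/5$,
\begin{equation}\label{gain-bound}
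 \int_{t_0}^{t_1}\bigl(\|\dot u\|_p^2+\|G\|_{W^{1,p}}^2
       +\|\omega\|_{W^{1,p}}^2\bigr)\dt\le C.
\end{equation}
The constant depends on $p$, $C_0$, $\underline\rho$, and the constant in
\eqref{uniform-bound}, but not on $\nabla\rho$.
\end{lemma}

\begin{proof}
All time norms are over $(t_0,t_1)$. By \eqref{divcurl} and \eqref{elliptic},
\[
 \|G\|_{H^1}+\|\omega\|_{H^1}+\|u\|_{W^{1,4}}^2\le C(1+A).
\]
Thus $u$ and $\omega_b$ are bounded in $L^4W^{1,4}\cap H^1L^2$.
Differentiation gives
\begin{equation}\label{Gomega}
 h^{-1}D_tG=\diver\dot u+f_1,\qquad D_t\omega=\curl\dot u+f_2,
\end{equation}
where
\[
 f_1=-\operatorname{tr}((\nabla u)^2)-\frac{\rho\lambda'd^2-\gamma Pd}h,
 \qquad f_2=-\omega d
\]
are bounded in $L^2L^2$. The first equation holds against all
$\phi\in H^1$, with $\diver\dot u$ acting as
$-\int\dot u\cdot\nabla\phi+\int_\bd j\phi$. Here, since $u_t\cdot n=0$,
\[
 j=(u\cdot\nabla u)\cdot n
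 =bd-b\,\partial_\tau u_\tau+u_\tau\partial_\tau b-\kappa|u|^2.
\]
We have $|d|\le C(1+|G|)$, and traces of $W^{1,4}$ functions lie in
$H^{2/3}(\bd)$. Hence $j$ is bounded in $L^2H^{-1/3}(\bd)$.

\paragraph{Regularized data.}
Let $J_\eps$ be a Sobolev extension followed by spatial mollification at
scale $\eps$. The trace theorem $H^{5/6}(\Omega)\to H^{1/3}(\bd)$ gives
\begin{equation}\label{J}
 \|J_\eps\phi\|_{H^{1/3}(\bd)}\le C\eps^{-5/6}\|\phi\|_2,\qquad
 \|\phi-J_\eps\phi\|_{H^{1/3}(\bd)}\le C\eps^{1/6}\|\phi\|_{H^1}.
\end{equation}
Define $f_\eps$ by $\int f_\eps\phi=\int_\bd jJ_\eps\phi$. Then
$\|f_\eps\|_{L^2L^2}\le C\eps^{-5/6}$.
Let $\zeta_\eps$ be a cutoff that equals one on $\bd$, is supported within
distance $\eps$ of $\bd$, and has $|\nabla\zeta_\eps|\le C/\eps$. Put
$r_\eps=\zeta_\eps(\omega_b-J_\eps\omega_b)$. H\"older's inequality and
Poincar\'e's inequality in the boundary layer give
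\begin{equation}\label{reps}
 \|r_\eps\|_{H^1}\le C\eps^{1/4}\|\omega_b\|_{W^{1,4}},\qquad
 \|\partial_tr_\eps\|_{H^{-1}}\le C\eps\|u_t\|_2.
\end{equation}

Consider the linear problem for $(Z,W)$, in which
$\rho a=\nabla Z+\mu\nabla^\perp W$:
\begin{equation}\label{aux}
\begin{gathered}
 h^{-1}D_tZ=\diver a+f_1+f_\eps,\qquad D_tW=\curl a+f_2,\\
 a\cdot n=0,\quad W=J_\eps\omega_b\quad\hbox{on }\bd,\qquad
 (Z,W)(t_0)=(G,\omega-r_\eps)(t_0).
\end{gathered}
\end{equation}
These are two scalar parabolic equations with continuous positive leading
coefficients $h/\rho$ and $\mu/\rho$. The boundary conditions are
$\partial_nZ=\mu\partial_\tau J_\eps\omega_b$ and $W=J_\eps\omega_b$.
The equations are coupled only through first-order terms with coefficients
in $L^\infty L^q$. Linear theory~\cite{LSU} gives a solution in
$L^2H^2\cap H^1L^2$. We use this regularity only to justify the next two
estimates.

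\paragraph{The regularized acceleration.}
Pairing $(\rho a)_t$ with the tangent field $a$ gives
\[
 \frac12\ddt\int\rho|a|^2=-\int(Z_t\diver a+\mu W_t\curl a)
 +\mu\int_\bd(J_\eps\partial_t\omega_b)\,a\cdot\tau-\frac12\int\rho_t|a|^2.
\]
The last term equals
$\frac12\int_\bd b\rho|a|^2-\int\rho(u\cdot\nabla a)\cdot a$.
Insert $Z_t$ and $W_t$ from \eqref{aux}. By \eqref{hodge},
\[
 \|u\cdot\nabla Z\|_2+\|u\cdot\nabla W\|_2
 \le C(\|a\|_4+\|\omega_b\|_{W^{1,4}}).
\]
Use \eqref{divcurl}, \eqref{J}, and
$\|a\|_4^2+\|a\|_{L^2(\bd)}^2\le C\|a\|_2\|a\|_{H^1}$. We obtain
\[
 \ddt\int\rho|a|^2+c\|a\|_{H^1}^2
 \le C\bigl(\|a\|_2^2+\|(f_1,f_2,f_\eps)\|_2^2+\|\omega_b\|_{W^{1,4}}^2
       +\eps^{-5/3}\|u_t\|_2^2\bigr).
\]
The initial value is bounded, so
\begin{equation}\label{good}
 \|a\|_{L^2H^1}\le C\eps^{-5/6}.
\end{equation}

\paragraph{The error.}
The functions $\tilde Z=G-Z$ and $\tilde W=\omega-W-r_\eps$ vanish at
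$t_0$, and $\tilde W$ has zero trace. The field $\tilde a=\dot u-a$
satisfies
\[
 \rho\tilde a=\nabla\tilde Z+\mu\nabla^\perp(\tilde W+r_\eps).
\]
Subtract \eqref{aux} from \eqref{Gomega} and test with
$(\tilde Z,\mu\tilde W)$. Since $|D_th^{-1}|\le C|d|$,
\[
\begin{aligned}
 &\frac12\ddt\int\Bigl(\frac{\tilde Z^2}h+\mu\tilde W^2\Bigr)+\int\rho|\tilde a|^2\\
 &\quad\le\mu\int\tilde a\cdot\nabla^\perp r_\eps
 +\int_\bd j(\tilde Z-J_\eps\tilde Z)-\mu\int\tilde WD_tr_\eps
 +C\int|d|(\tilde Z^2+\tilde W^2)+C\int_\bd\tilde Z^2.
\end{aligned}
\]
By \eqref{hodge},
$\|\nabla\tilde Z\|_2+\|\nabla\tilde W\|_2\le C(\|\tilde a\|_2+\|\nabla r_\eps\|_2)$.
The last two terms are treated by the same interpolation inequality as
before. The others are bounded using \eqref{J} and \eqref{reps}.
Gronwall's inequality gives
\begin{equation}\label{error}
 \|\dot u-a\|_{L^2L^2}\le C\eps^{1/6}.
\end{equation}

\paragraph{Interpolation.}
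Write $a=a^\eps$. By \eqref{good}, \eqref{error}, and Gagliardo--Nirenberg,
\[
 \|a^\eps-a^{\eps/2}\|_{L^2L^p}
 \le C\eps^{\frac16\cdot\frac2p-\frac56(1-\frac2p)}=C\eps^{\frac2p-\frac56}.
\]
This is summable over dyadic $\eps$ when $p<12/5$. Hence $\dot u$ is
bounded in $L^2L^p$, and \eqref{elliptic} gives \eqref{gain-bound}.
\end{proof}

We record the transport estimate with inflow; compare~\cite{VZ,Meliani}.

\begin{lemma}[Transport]\label{transport-lemma}
Let $v\in\mathbb W_T$ with $v\cdot n=b$, and let $f\in L^q(0,T;W^{1,q})$.
Let $z_0\in W^{1,q}$ agree on $\Gin$ with a smooth function $z_B$. The
problem $z_t+v\cdot\nabla z=f$, $z(0)=z_0$, $z|_\Gin=z_B$ has a unique
solution in $C([0,T];W^{1,q})$, and
\begin{equation}\label{transport}
\begin{aligned}
 \ddt\|\nabla z\|_q^q\le{}&C\|\nabla v\|_\infty\|\nabla z\|_q^q
 +q\int|\nabla z|^{q-2}\nabla z\cdot\nabla f\\
 &+C\int_\Gin\bigl(|f|^q+(1+|v|^q)|\partial_\tau z_B|^q\bigr).
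\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{components}, each backward characteristic either reaches $t=0$
or meets $\Gin$ transversally. Integration along characteristics defines
$z$. For smooth data, $z$ is piecewise smooth. It is continuous across the
characteristic surface issuing from $\Gin\times\{0\}$, because $z_0=z_B$
there. Its gradient solves
\[
 (\partial_t+v\cdot\nabla)\nabla z+(\nabla v)^{\mathsf T}\nabla z=\nabla f,
 \qquad b\,\partial_nz=f-(v\cdot\tau)\,\partial_\tau z_B\quad\hbox{on }\Gin.
\]
Multiply by $q|\nabla z|^{q-2}\nabla z$ and integrate. The characteristic
surface carries no flux, and the flux through $\Gout$ has the favorable
sign. This proves \eqref{transport}. The gradient is itself given by
integration along characteristics. It depends continuously in
$C([0,T];L^q)$ on its $L^q$ data and on $v\in L^1(0,T;C^1)$. The general
case follows by approximation.
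\end{proof}

We also need the logarithmic inequality of Beale--Kato--Majda type in a
smooth bounded domain~\cite{BKM,Ferrari,FLL}, written in homogeneous form.
If $v\cdot n=0$, $\Lambda>0$, and
$\|\diver v\|_\infty+\|\curl v\|_\infty+\|v\|_2\le C\Lambda$, then
\begin{equation}\label{bkm}
 \|\nabla v\|_\infty\le C\Lambda\log\bigl(e+\|v\|_{W^{2,q}}/\Lambda\bigr).
\end{equation}

\begin{lemma}[Density gradient]\label{gradient-lemma}
If a strong solution exists on $[0,T^*)$ with $T^*<\infty$, then
\begin{equation}\label{finite}
 \sup_{t<T^*}\bigl(\|\rho\|_{W^{1,q}}+\|\rho^{-1}\|_\infty+\|u\|_{H^1}\bigr)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Lemmas~\ref{energy-lemma} and~\ref{moment-lemma} give \eqref{M} uniformly
for $S<T^*$. Proposition~\ref{uniform} bounds $\rho$, $\rho^{-1}$, and
$\|u\|_{H^1}$. Choose $t_0\in(T^*-1,T^*)$, $t_0>0$, as in Lemma~\ref{gain}.
Then
\[
 \Lambda=1+\|G\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}\in L^2(t_0,T^*).
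\]
Put $y=\|\nabla\theta\|_q^q$. Apply \eqref{transport} to $z=\theta(\rho)$
and $f=-G-P$. Since $\nabla P=(\gamma P/h)\nabla\theta$,
\begin{equation}\label{y}
 y'+cy\le C\|\nabla u\|_\infty y+C\|\nabla G\|_q\,y^{1-1/q}
 +C\int_\Gin\bigl(|G+P|^q+(1+|u|^q)|\partial_\tau\rho_B|^q\bigr).
\end{equation}
The trace inequality
\begin{equation}\label{trace}
 \|\phi\|_{L^q(\bd)}^q\le C\|\phi\|_2\|\phi\|_{H^1}^{q-1}
\end{equation}
bounds the boundary integral by $C\Lambda^{q-1}\le C\Lambda^2$.
Differentiating $d=(G+P)/h$ and using \eqref{divcurl}, we get
$\|w\|_{W^{2,q}}\le C\Lambda(1+y^{1/q})$. By \eqref{bkm},
$\|\nabla u\|_\infty\le C\Lambda\log(e+y)$. Therefore
\[
 y'\le C\Lambda^2(e+y)\log(e+y),
\]
and $y$ is bounded.
\end{proof}

\subsection{Existence and uniqueness}

We use the following case of Solonnikov's theorem~\cite{Solonnikov}.
Let $2<q<3$, and let $\rho$ be positive and continuous on
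$\overline\Omega\times[0,T]$. For $f\in L^q(\Omega\times(0,T))$ and $u_0$ as
in \eqref{data}, the system
\begin{equation}\label{linear}
 \rho u_t-\mu\Delta u-(\mu+\lambda(\rho))\nabla\diver u=f,
\end{equation}
with the conditions on $u$ in \eqref{bc}, has a unique solution, and
\begin{equation}\label{maxreg}
 \|u\|_{\mathbb W_T}+\sup_{t\le T}\|u\|_{W^{2-2/q,q}}
 \le C\bigl(1+\|u_0\|_{W^{2-2/q,q}}+\|f\|_{L^qL^q}\bigr).
\end{equation}
The constant depends on $\rho$ through its upper and lower bounds and its
modulus of continuity, and it stays bounded as $T\downarrow0$.
The complementing condition holds because the frozen half-plane problem
reduces to the whole plane by reflection. Since $q<3$, the first-order
boundary condition requires no compatibility.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Local existence.}
Let $\mathcal K$ be the set of $v\in\mathbb W_T$ with $v(0)=u_0$ and
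$v\cdot n=b$ for which the left side of \eqref{maxreg} is at most $K$.
It is convex and compact in $L^q(0,T;C^1(\overline\Omega))$, and it is
nonempty for large $K$. Interpolation gives
$\|\nabla v\|_{L^qL^\infty}\le CKT^a$ on $\mathcal K$, for some $a>0$.

Given $v\in\mathcal K$, define $\rho$ by Lemma~\ref{transport-lemma} with
$z=\log\rho$ and $f=-\diver v$. If $T$ is small in terms of $K$, then
$\|\log\rho\|_{W^{1,q}}$ has a bound independent of $K$, and $\rho$ is
uniformly close to $\rho_0$. By perturbation, the constant in
\eqref{maxreg} is then independent of $K$. Solve \eqref{linear} with
\[
 f=-\rho\,v\cdot\nabla v-\nabla P+(\diver v)\nabla\lambda(\rho).
\]
For small $T$ we have $\|f\|_{L^qL^q}\le1$. Choosing first $K$ and then
$T$, we obtain a map of $\mathcal K$ into itself. It is continuous, by
compactness and by uniqueness for the two linear problems. Schauder's
theorem gives a strong solution.

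\emph{Uniqueness.}
For two solutions put $r=\rho_1-\rho_2$ and $z=u_1-u_2$. Then $r=0$ on
$\Gin$, $z$ satisfies the homogeneous boundary conditions, and
\[
\begin{gathered}
 r_t+\diver(ru_1)=-\diver(\rho_2z),\\
 \rho_1(z_t+u_1\cdot\nabla z)-\nabla(h_1\diver z)-\mu\nabla^\perp\curl z\\
 =-r\dot u_2-\rho_1z\cdot\nabla u_2
 +\nabla\bigl((\lambda_1-\lambda_2)\diver u_2-P_1+P_2\bigr).
\end{gathered}
\]
Test with $r$ and $z$. The outflow terms are nonnegative, and the inflow
term is absorbed by \eqref{friction}. Since $H^1\subset L^{2q/(q-2)}$, the
quantity $X=\int(r^2+\rho_1|z|^2)$ obeys
\[
 X'+c\|z\|_{H^1}^2\le C\bigl(1+\|\nabla u_1\|_\infty
 +\|\nabla u_2\|_\infty^2+\|\dot u_2\|_q^2\bigr)X.
\]
The coefficient is integrable, so $X=0$.

\emph{Continuation.}
Suppose that the maximal time $T^*$ is finite. By \eqref{finite}, $\rho_t$
is bounded in $L^\infty L^2$. Hence $\rho$ is uniformly continuous on
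$\overline\Omega\times[0,T^*)$. The solution satisfies \eqref{linear} with
\[
 \|f\|_q\le C(1+\|\nabla u\|_\infty)\le\eps\|u\|_{W^{2,q}}+C_\eps.
\]
By \eqref{maxreg}, $\|u(t)\|_{W^{2-2/q,q}}$ stays bounded as
$t\uparrow T^*$. The local construction therefore restarts with a uniform
lifespan, which is a contradiction. Lemmas~\ref{energy-lemma}
and~\ref{moment-lemma} and Proposition~\ref{uniform} give
\eqref{main-bound}.
\end{proof}

\subsection{Large-time behavior}

\begin{proof}[Proof of Theorem~\ref{relax}]
Here $w=u-u_*e_1$ and $\iota=0$. Constants may depend on all the data.
Put $P_*=\rho_*^\gamma$, $G_*=G+P_*$, and
\[
 \Pi=\frac{P-P_*-\gamma\rho_*^{\gamma-1}(\rho-\rho_*)}{\gamma-1},\qquad
 \mathcal H=\int\Bigl(\frac12\rho|w|^2+\Pi\Bigr).
\]
Then $\Pi=0$ on $\Gin$, and $\Pi_t+\diver(\Pi u)+(P-P_*)d=0$.
The computation that led to \eqref{energy-id} now gives
\begin{equation}\label{relative}
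 \mathcal H'+cD+u_*\int_\Gout\Pi\le0.
\end{equation}
Thus $\int_0^\infty D\dt<\infty$. Lemma~\ref{moment-lemma} and
$P\le C(1+\Pi)$ show that \eqref{M} holds independently of $S$.
Hence \eqref{uniform-bound} holds on $[0,\infty)$, and
$\Pi\asymp(\rho-\rho_*)^2$.

\paragraph{Energy decay.}
Transport toward the outlet damps the density deviation:
\[
 \ddt\int e^{-x_1}\Pi+u_*\int e^{-x_1}\Pi
 \le\int e^{-x_1}\bigl(\Pi|w|+|P-P_*||d|\bigr)
 \le\frac{u_*}2\int e^{-x_1}\Pi+CD.
\]
Add a small multiple of this inequality to \eqref{relative}. With
$\QQ=D+\int\Pi+\int_\Gout\Pi$, we have $\mathcal H\le C\QQ$, and so
\[
 \mathcal H(t)+\int_t^\infty\QQ\,\mathrm ds\le Ce^{-ct}.
\]

Identity \eqref{flux-id} remains true when $P$ and $G$ are replaced by
$P-P_*$ and $G_*$. It then concerns
\[
 \EE_*=\int\Bigl(\frac{G_*^2}h+\mu\omega^2\Bigr)
 +\mu\int_\bd\frac{\omega_b^2}\alpha\le C\QQ.
\]
By \eqref{elliptic}, $\|G_*\|_{H^1}+\|\omega\|_{H^1}\le C(A+\QQ^{1/2})$.
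The second integrand in \eqref{flux-id} is at most
$C(G_*^2+|G_*|+\omega^2)|d|$, and the third is at most $C(G_*^2+\Pi)$.
Use \eqref{jacobian}, the trace and Ladyzhenskaya inequalities, and the
uniform bound for $\|w\|_{H^1}$. Every term is then at most
$C\QQ^{1/2}(A+\QQ^{1/2})$, so $\EE_*'+A^2\le C\QQ$.
Averaging over starting times in $[t-1,t]$ gives
\begin{equation}\label{H1decay}
 \|w(t)\|_{H^1}^2+\int_t^\infty\bigl(\|G_*\|_{H^1}^2+\|\omega\|_{H^1}^2\bigr)
 \,\mathrm ds\le Ce^{-ct}.
\end{equation}

\paragraph{Uniform convergence of the density.}
Since $\|w\|_\infty\le C\|w\|_2^{1/3}\|w\|_{W^{1,4}}^{2/3}$, we have
$\int_0^\infty\|w\|_\infty\dt<\infty$. Along trajectories
$x_1'=u_*+w_1$, so no particle spends more than a fixed time $T_0$ in
$\Omega$. By \eqref{lower}, $\rho$ has a positive lower bound for all time.
Lemma~\ref{gain} therefore applies on each interval $[t,t+1]$, $t\ge1$,
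with a uniform constant. Take $p\in(q,12/5)$ and interpolate with
\eqref{H1decay}. This gives
\[
 \int_t^{t+1}\bigl(\|G_*\|_{W^{1,q}}^2+\|\omega\|_{W^{1,q}}^2\bigr)\,\mathrm ds
 \le Ce^{-ct}.
\]
In $D_t(\theta-\theta(\rho_*))+(P-P_*)=-G_*$, the pressure term has the
sign of $\theta-\theta(\rho_*)$. For $t>T_0$, every particle has entered
through the inlet, with density $\rho_*$, during $[t-T_0,t]$. Hence
\[
 \|\rho(t)-\rho_*\|_\infty\le C\int_{t-T_0}^t\|G_*\|_\infty\,\mathrm ds\le Ce^{-ct}.
\]

\paragraph{The density gradient.}
Put
\[
 \Lambda=e^{-t}+\|G_*\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}
 +\|\rho-\rho_*\|_\infty+\|w\|_2.
\]
Then $\int_t^{t+1}\Lambda^2\,\mathrm ds\le Ce^{-ct}$. With $y$ as in
\eqref{y}, we have $\|w\|_{W^{2,q}}\le Ce^t\Lambda(1+y^{1/q})$.
On the inlet, $G+P=G_*$ and $\partial_\tau\rho_B=0$. By \eqref{y},
\eqref{trace}, and \eqref{bkm},
\[
 y'+cy\le C(\Lambda+\Lambda^{q-1})(1+t)(e+y)\log(e+y).
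\]
Since $q-1<2$, the integral of $(\Lambda+\Lambda^{q-1})(1+t)$ over
$[t,t+1]$ decays exponentially. Gronwall's inequality first shows that $y$
is bounded. The term $cy$ then gives $y\le Ce^{-ct}$. Together with
\eqref{H1decay}, this proves \eqref{decay}.
\end{proof}

\end{document}
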